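\documentclass[12pt]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Enn{{\mathbb{N}}}
\def\Zee{{\mathbb{Z}}}
\def\Ex{{\mathbb{E}}}
\def\Gl{G_{\rm loc}}
\DeclareMathOperator{\low}{low}
\DeclareMathOperator{\high}{high}

\title{Waring's Theorem for Multiple Context-Free Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be an infinite set of natural numbers whose base-$b$ expansions form a multiple context-free language. Examples include all automatic and context-free sets, the palindromes, and the binary $k$'th powers. We determine exactly when Waring's theorem holds for $S$. For a polynomial $P$ of degree $d\geq1$, every large multiple of $\gcd(P(S))$ is a sum of boundedly many elements of $P(S)$ if and only if the leading digits and the trailing digits of $S$ each accumulate at an aperiodic word. This condition is decidable. When it holds, the number of summands needed exceeds the number forced by size and congruence conditions by at most a polynomial in $d$. For $P(x)=x^d$ it is at most $C^d$, where $C$ depends only on $S$.
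\end{abstract}

\section{Introduction}

For an infinite set $A\subseteq\Enn=\{0,1,2,\ldots\}$, let $G(A)$ be the least $h$ such that every sufficiently large multiple of $\gcd(A)$ is a sum of at most $h$ elements of $A$. If there is no such $h$, put $G(A)=\infty$. Hilbert's solution of Waring's problem says that $G(A)$ is finite when $A$ is the set of $d$'th powers; see \cite{V} for background.

Several theorems of this kind are known for sets defined by their digits in a base $b\geq2$. Banks \cite{B} proved that $G$ is finite for the decimal palindromes; see also \cite{CLB}. Kane, Sanna, and Shallit \cite{KSS} did the same for the set $\mathcal S_k^b$ of numbers whose expansion is one block repeated $k$ times, following the work \cite{MNRS} on $b=k=2$. Bell, Hare, and Shallit \cite{BHS} showed that an automatic set with gcd $1$ has finite $G$ exactly when its counting function exceeds every power of the logarithm. They also pointed out the interest of finding classes of sets for which the question is decidable. In higher degree, Green \cite{G} proved that $b^{160d^2}$ summands suffice for the $d$'th powers of the numbers written with two given coprime digits.

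In this paper we treat all of these sets, and all polynomials, at once. Our main result is Theorem~\ref{main} below. The language of $\mathcal S_k^b$ is not context-free for $k\geq2$, so we use a more general kind of grammar, due to Seki, Matsumura, Fujii, and Kasami \cite{SMFK}.

In a {\it multiple context-free grammar}, each nonterminal derives tuples of words, with a fixed number of components. There are finitely many rules, of the form
$$A(t_1,\ldots,t_m)\leftarrow A_1(\mathbf x_1),\ldots,A_p(\mathbf x_p)\qquad(p\geq0).$$
Here the $\mathbf x_i$ are tuples of distinct variables, the $t_j$ are words in letters and these variables, and no variable occurs twice in $t_1\cdots t_m$. Substituting tuples derived by the $A_i$ gives a tuple derived by $A$. The start symbol has one component. For example, the rules
$$A(1,1),\quad A(x0,y0)\leftarrow A(x,y),\quad A(x1,y1)\leftarrow A(x,y),\quad A_0(xy)\leftarrow A(x,y)$$
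generate the binary squares. Context-free grammars are the case where every nonterminal has one component.

Let $L(S)$ be the language of base-$b$ expansions, without leading zeros, of the positive elements of $S$. We call $S$ {\it multiple context-free} if such a grammar generates $L(S)$. Two phenomena shape Waring's problem for these sets.

The first is that the counting function no longer decides the matter. A {\it head} of $S$ is an infinite word each of whose prefixes begins some word of $L(S)$. A {\it tail} is defined in the same way from the reversals of the words of $L(S)$. The binary expansions $w0^{|w|}$ give $\Omega(N^{1/2})$ numbers up to $N$, but their only tail is $000\cdots$. The expansions $10^{|w|}w$ are as numerous, but their only head is $100\cdots$. In both cases $G=\infty$. We show that periodicity of all heads, or of all tails, is the only obstruction, in every degree.

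The second is that $G$ can be large for local reasons, such as gaps in the set. Let $\Gl(A)$ be the least $h$ with the following property: for all $q\geq1$ and $\varepsilon>0$, and every sufficiently large multiple $N$ of $\gcd(A)$, some sum $Y$ of at most $h$ elements of $A$ satisfies
$$Y\equiv N\pmod q\qquad\text{and}\qquad|Y-N|\leq\varepsilon N.$$
Clearly $\Gl(A)\leq G(A)$. For the values of a polynomial of degree $d$ on our sets, $\Gl$ can be exponential in $d$. We show that $G-\Gl$ is at most polynomial in $d$.

\section{The heads and tails of $S$}
\label{heads}

Write $z^R$ for the reversal of a word $z$. A {\it pattern} is a family of words
$$W(z)=y_0\,\Lambda_1(z)\,y_1\cdots\Lambda_u(z)\,y_u\qquad(z\in\{0,1\}^*).$$
Here the $y_s$ are fixed words, and each $\Lambda_s$ is either $z\mapsto h_s(z)$ or $z\mapsto h_s(z^R)$, for a morphism $h_s$ with $|h_s(0)|=|h_s(1)|\geq1$. It is a {\it head pattern} if $h_1(0)\neq h_1(1)$, and a {\it tail pattern} if $h_u(0)\ne h_u(1)$. We say that $S$ {\it contains} the pattern if every $W(z)$ lies in $L(S)$. For example, $(1z)^k$ and $1zz^R1$ are patterns of both kinds.

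\begin{theorem}\label{dich}
If $S$ is multiple context-free, then exactly one of the following holds:
\begin{enumerate}
\item[(i)] every head of $S$ is ultimately periodic;
\item[(ii)] $S$ contains a head pattern.
\end{enumerate}
One can decide from the grammar which holds. The same is true for tails and tail patterns.
\end{theorem}

As in \cite{BHS}, the pattern will come from two loops that do not commute. The use of idempotent flows below is borrowed from the theory of two-way transducers.

\begin{proof}
The class of languages is effectively closed under reversal, so it suffices to treat heads. A head pattern gives uncountably many heads, so (i) and (ii) cannot both hold.

We use the standard effective normal form (see \cite{SMFK} and \cite[Ch.~7]{Ka}): every nonterminal occurs in the derivation of some word; no derivable tuple has an empty component; and in each rule every variable occurs exactly once in $t_1\cdots t_m$, those of each $\mathbf x_i$ in their given order.

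\medskip
\noindent{\it Loops.}
A {\it context} is a derivation with one nonterminal left unexpanded. It yields a tuple $(t_1,\ldots,t_m)$ in which each variable $x_i$ of that nonterminal occurs once. Its {\it flow} is the map $\varphi$ such that $x_i$ occurs in $t_{\varphi(i)}$. We write $CC'$ for the result of substituting $C'$ into $C$.

A {\it loop} is a context from a nonterminal $A$ to itself with $\varphi\circ\varphi=\varphi$. Let $J$ be the image of $\varphi$. For $j\notin J$ the word $t_j$ is nonempty and has no variables; these words are the {\it constants} of the loop. For $j\in J$ we have $t_j=L_jx_jR_j$, where $L_j$ and $R_j$ involve only variables $x_i$ with $i\notin J$. The $2|J|$ words $L_j,R_j$, listed from left to right, are the {\it slots}.

For loops $C,C'$ with the same $A$ and $\varphi$, let $\lambda_s(C,C')$ be the $s$'th slot of $C$, with the constants of $C'$ substituted for its variables. It is empty only if the slot is empty. The loop $CC'$ has the constants of $C$. By induction, $\lambda_s(C_1\cdots C_{n-1},C_n)$ is the product of the words $\lambda_s(C_i,C_{i+1})$ for $1\leq i<n$. The product is in increasing order for a slot $L_j$, and in decreasing order for a slot $R_j$.

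Let $O$ be a context from the start symbol to $A$, and let $\mathbf w$ be a tuple derived by $A$. Then
\begin{equation}\label{chain}
OC_1\cdots C_n(\mathbf w)=y_0\Lambda_1y_1\cdots\Lambda_{2|J|}y_{2|J|},\qquad \Lambda_s=\lambda_s(C_1\cdots C_{n-1},C_n),
\end{equation}
where the $y_s$ depend only on $O$, the constants of $C_1$, and $C_n(\mathbf w)$. All letters introduced by $C_2,\ldots,C_{n-1}$ lie in the words $\Lambda_s$.

A loop has {\it type} $(A,\varphi,s)$ if $s$ is its first nonempty slot. Loops of one type are closed under products. Call the grammar {\it $p$-tame} if $\lambda_s(C,C')$ has period $p$ whenever $C$ and $C'$ have the same type $(A,\varphi,s)$. (A word has period $p$ if any two of its letters at distance $p$ agree.)

\medskip
\noindent{\it If the grammar is not $p$-tame for any $p$, then (ii) holds.}
For each type that occurs, fix a loop $C_*$ of that type. Consider the nonempty words $\lambda_s(C_*C,C_*)$, with $C$ of the same type. If they all commute, then they are powers of one word $v$. Each $\lambda_s(C,C')$ is a factor of $\lambda_s(C_*CC',C_*)$, and so has period $|v|$. There are finitely many types, so this cannot happen for all of them. Hence there are loops $C_*,C_0,C_1$ of one type such that
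\begin{equation}\label{cert}
\lambda_s(C_*C_0,C_*)\ \text{ and }\ \lambda_s(C_*C_1,C_*)\ \text{ do not commute.}
\end{equation}
Put $D_0=C_*C_0C_*C_1$ and $D_1=C_*C_1C_*C_0$, and define $h_i(a)=\lambda_i(D_a,C_*)$ for $a=0,1$. Then $|h_i(0)|=|h_i(1)|$ for all $i$, these words are empty for $i<s$, and $h_s(0)\neq h_s(1)$. Both $D_0$ and $D_1$ have the constants of $C_*$. By \eqref{chain}, the words $OD_{z_1}\cdots D_{z_n}C_*(\mathbf w)$ form a head pattern, once the empty slots are omitted.

\medskip
\noindent{\it If the grammar is $p$-tame, then (i) holds.}
Suppose that a head $\xi$ is not ultimately periodic. Choose positions $n_1<n_2<\cdots$ such that no factor $\xi[n_i..n_{i+1}]$ has period $p$. For each $M$, take a derivation tree $T_M$ of a word beginning with $\xi[1..n_M]$. We regard letters as leaves. Let $v_i$ be the leaf at position $n_i$, and write $\wedge$ for the lowest common ancestor.

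For $i<j<l\leq M$, the nodes $v_i\wedge v_j$ and $v_j\wedge v_l$ are comparable. Color the triple by their nonterminals, their relative position, the flow of the context between them, and, if this context is a loop, its set of nonempty slots. There are finitely many colors. Pass to a subsequence of the trees along which the color of each triple is eventually constant. By Ramsey's theorem there is an infinite set of indices that is homogeneous for the limit coloring. Discard the other indices and renumber.

Let $m$ be the largest number of components of a nonterminal. Choose $t\geq n_{2m+4}+3$ such that $t-1$ exceeds the number of children of any node. Take a tree in which $\{1,\ldots,t\}$ is homogeneous.

If the two ancestors coincided for every triple, then $v_2,\ldots,v_t$ would lie below distinct children of $v_1\wedge v_2$, which is impossible. So either $v_i\wedge v_j$ is always strictly above $v_j\wedge v_l$, and then equals $v_i\wedge v_l$, or the symmetric statement holds. In both cases the nodes $u_i=v_i\wedge v_{i+1}$, for $i<t$, form a strictly monotone chain, and the contexts between any two of them have the same color. In particular, their common flow is idempotent.

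The $t-2$ contexts between consecutive $u_i$ are therefore loops with the same nonterminal, flow, and set of nonempty slots. Apply \eqref{chain} to them. The leaf $v_i$ is introduced between $u_i$ and $u_{i+1}$ if the chain descends, and between $u_{i-2}$ and $u_{i-1}$ if it ascends. Thus the $2m+1$ leaves $v_4,\ldots,v_{2m+4}$ all lie in the words $\Lambda_s$. Two of them lie in the same $\Lambda_s$, which then does not have period $p$.

A nonempty slot before $s$ would place at least $t-3\geq n_{2m+4}$ letters before $\Lambda_s$, which is impossible. So $s$ is the first nonempty slot, and this contradicts tameness.

\medskip
\noindent{\it Decidability.}
For a given $p$, take a finite monoid recognizing both the set of words of period $p$ and the set containing only the empty word. In tuples and contexts, replace each maximal block of letters by its image in the monoid. Only finitely many objects can result, and those that do can be computed by closing under the rules. So $p$-tameness is decidable. Now search in parallel for a $p$ such that the grammar is $p$-tame, and for loops satisfying \eqref{cert}. Exactly one search succeeds.
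\end{proof}

\section{Waring's theorem for multiple context-free sets: proof outline and tools}

Call $P\in\Zee[x]$ {\it admissible} if it is nonconstant and $P(S)\subseteq\Enn$. Here is our main result.

\begin{theorem}\label{main}
Let $S\subseteq\Enn$ be infinite and multiple context-free in base $b$. The following are equivalent, and one can decide from a grammar whether they hold:
\begin{enumerate}
\item[(a)] $G(S)<\infty$;
\item[(b)] $G(P(S))<\infty$ for some admissible $P$;
\item[(c)] $G(P(S))<\infty$ for every admissible $P$;
\item[(d)] $S$ has a head and a tail that are not ultimately periodic.
\end{enumerate}
If they hold, there is a constant $C$, depending only on $S$ and $b$, such that
\begin{equation}\label{lg}
\Gl(P(S))\leq G(P(S))\leq\Gl(P(S))+(2d)^C
\end{equation}
for every admissible $P$ of degree $d$, and
\begin{equation}\label{expo}
G(\{x^d:x\in S\})\leq C^d\qquad(d\geq1).
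\end{equation}
\end{theorem}

\begin{remark}
We show in Section~\ref{final} that exponential growth in \eqref{expo} is unavoidable, and that the error term in \eqref{lg} cannot be replaced by $o(d)$.
\end{remark}

\begin{proof}[Proof sketch]
Necessity of (d) follows from compactness. For sufficiency, Theorem~\ref{dich} supplies two patterns. Following Green's general plan \cite{G}, we aim for a Weyl inequality with no logarithmic loss. There are three difficulties.

First, one bit of $z$ affects several distant places in $W(z)$. So the value of $W(z)$ involves $z$ read in several bases and in both directions. We separate these readings by linear algebra, in the spirit of the Vandermonde argument of \cite{KSS}.

Second, Weyl differencing would cost a factor $2^d$. Instead we prove a mean value theorem, with polynomially many variables, for the monomials in all the readings. We apply it to short windows of $z$, and slide the windows along the word.

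Third, neither pattern suffices alone. The tail pattern places the frequency near a rational number with small denominator. The head pattern then improves this approximation to full precision.

The resulting inequality gives long arithmetic progressions of sums of polynomially many values of $P$. A solution of the local problem moves any given integer into such a progression.
\end{proof}

From now on, constants implied by $O$, $\ll$, and $\asymp$ depend only on $S$, $b$, and the chosen patterns, unless we say otherwise. A quantity is {\it polynomial} if it is at most $(2d)^{O(1)}$, and {\it moderate} if it is at most $\exp((2d)^{O(1)})$. We write $X\lesssim Y$ if $X\leq HY$ for a moderate $H$. Also $e(t)=e^{2\pi it}$, $\|t\|$ is the distance from $t$ to $\Zee$, and $\widehat Z(\theta)=\Ex\,e(\theta Z)$ for a random variable $Z$. The leading coefficient of $P$ is $\alpha\geq1$.

\subsection{Separating the copies of a word}

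For $z=z_0\cdots z_{w-1}$, the {\it forward} and {\it backward digit forms} in base $B$ are
$$\sum_{0\leq i<w}z_iB^i\qquad\text{and}\qquad\sum_{0\leq i<w}z_iB^{w-1-i}.$$
We use the same formulas for $z\in\Zee^w$.

Fix a head or tail pattern, and let $F_n(z)$ be the value of $W(z)$ for $|z|=n$. Let $m_s=\sum_{i>s}|h_i(0)|$, and put $L=m_0$. The contribution of $\Lambda_s$ to $F_n(z)-F_n(0^n)$ is $a_sb^{m_sn}$ times a digit form in base $b^{|h_s(0)|}$. Here $a_s$ is a fixed integer, which is nonzero exactly when $h_s(0)\neq h_s(1)$. Collecting equal forms gives
\begin{equation}\label{value}
F_n(z)=F_n(0^n)+\sum_{1\leq j\leq r}p_j(b^n)\,x_j(z),\qquad p_j\in\Zee[T],
\end{equation}
where $x_1,\ldots,x_r$ are distinct digit forms, with bases $B_j=b^{\ell_j}$.

Let $x_1$ be the form of $\Lambda_1$ for a head pattern, and of $\Lambda_u$ for a tail pattern. Reversing $z$ if necessary, we assume that $x_1$ is forward. Put $c(n)=p_1(b^n)$. Since the $m_s$ are distinct, we have
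\begin{equation}\label{cn}
\begin{aligned}
|c(n)|&\asymp b^{(L-\ell_1)n}\ \text{ for large }n&&\text{(head pattern)},\\
p_1(0)&\neq0&&\text{(tail pattern)}.
\end{aligned}
\end{equation}
We write $x=(x_1,\ldots,x_r)$ and $\ell=\max_j\ell_j$.

\begin{lemma}\label{sep}
There are positive integers $D,K_0=O(1)$ with the following property. For $w\geq r$ and integers $0\leq y_j<B_j^{w-r}$, there is $v\in\Zee^w$ with all $|v_i|\leq K_0$ and $x(v)=Dy$.
\end{lemma}

\begin{proof}
Identify $v$ with $\sum v_iT^i$. Then $x_j(v)$ is $v(B_j)$ or $B_j^{w-1}v(1/B_j)$, and the $r$ points of evaluation are distinct. Choose $\rho_j\in\Zee[T]$ of degree $r-1$ vanishing at all of them except the $j$'th.

For $0\leq i\leq w-r$, consider $T^i\rho_j$ if $x_j$ is forward, and $T^{w-r-i}\rho_j$ if it is backward. On this vector the other forms vanish, while $x_j$ equals $D_jB_j^i$ for a fixed integer $D_j\neq0$. Rescale the $\rho_j$ so that all $D_j$ equal one positive integer $D$. Now expand each $y_j$ in base $B_j$ and add.
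\end{proof}

The next proof compares two characteristic functions, a device familiar from the work of Kahn, Koml\'os, and Szemer\'edi \cite{KKS}.

\begin{lemma}\label{linear}
For $0<\varepsilon\leq1$ there is $K=O(\varepsilon^{-2})$ with the following property. If $w\geq r$ and $z_1,\ldots,z_{2K}$ are independent and uniform in $\{0,1\}^w$, then for every $y$,
$$\Pr\Big(\sum_{c}(-1)^cx(z_c)=y\Big)\ll b^{\varepsilon w}\prod_jB_j^{-w}.$$
\end{lemma}

\begin{proof}
Put $t=b^{-\varepsilon/K_0}$ and $K=\lceil4t/(1-t)^2\rceil$. Let $Y\in\Zee^w$ have independent coordinates, with $\Pr(Y_i=a)$ proportional to $t^{|a|}$. Then
$$\cos^{2K}\pi\theta\leq\frac1{1+K\sin^2\pi\theta}\leq\frac{(1-t)^2}{(1-t)^2+4t\sin^2\pi\theta}=\widehat{Y_i}(\theta).$$
The left side is the characteristic function of a coordinate of $\sum_c(-1)^cz_c$. By Fourier inversion, the probability in question is at most $\Pr(x(Y)=0)$.

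Shifting $Y$ by the vector from Lemma~\ref{sep} gives $\Pr(x(Y)=Dy')\geq t^{K_0w}\Pr(x(Y)=0)$ for $\prod_jB_j^{w-r}$ values of $y'$. Sum over $y'$.
\end{proof}

\subsection{A mean value theorem}

Let $1\leq k\leq d$. In this subsection $I$ ranges over the multi-indices in $\Enn^r$ with $1\leq|I|\leq k$. Put
$$\gamma(x)=(x^I)_I,\quad\omega(I)=\sum_j\ell_jI_j,\quad\mu(I)=\min\{\ell_j:I_j>0\},\quad\Omega=\sum_I\omega(I).$$
For binary words of length $w$, the vector $\gamma(x(z))$ lies in a box of $b^{\Omega w}$ integer points.

\begin{proposition}\label{mvt}
There is a polynomial $s_*$ such that, for all $s\geq s_*$, $w\geq0$, and $v$, and for independent uniform $z_1,\ldots,z_{2s}\in\{0,1\}^w$, we have
$$\Pr\Big(\sum_c(-1)^c\gamma(x(z_c))=v\Big)\lesssim b^{-(\Omega-1/100)w}.$$
\end{proposition}

For a single digit form, related results are due to Biggs \cite{Bi} and to Algom and Khalil \cite{AK}. Our proof combines the classical iteration for Vinogradov's mean value theorem \cite[Ch.~5]{V} with a broad--narrow dichotomy, as in Bourgain and Guth \cite{BG}. Because of the backward forms, we must control the lowest and highest digits of each monomial simultaneously.

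The {\it frame of depth $g$} of a word of length at least $2g$ is the pair formed by its first $g$ bits and its last $g$ bits. The {\it low end} of a word is its beginning for a forward form and its end for a backward form. The other end is the {\it high end}. For a frame $\sigma$ of depth $g$, let $\low_j(\sigma)$ be the value of $x_j$ on the part at the low end. Let $\high_j(\sigma)$ be $B_j^{-g}$ times its value on the part at the high end.

Put $g_*=r(2k\ell+1)$. Two frames of the same depth $g\geq g_*$ are {\it neighbors} if they differ in at most $r$ bits, all among the $g_*$ outermost positions at the two ends. Each frame has the same number $\tau$ of neighbors, itself included, and $\tau$ is polynomial.

\begin{lemma}\label{rank}
Let $\sigma_1,\ldots,\sigma_\tau$ be the neighbors of $\sigma$. The matrix with entries $(\low(\sigma_t)-\low(\sigma))^J$, with rows indexed by $0\leq|J|<k$ and columns by $t$, has full row rank. It has an invertible maximal square submatrix whose determinant and inverse have moderate bounds, independent of the depth. The same holds for $\high$.
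\end{lemma}

\begin{proof}
Split the $g_*$ outermost positions at each end into $r$ blocks of length $2k\ell+1$. In the $j$'th block at the low end of $x_j$, choose $k\ell+1$ positions where $\sigma$ has the same bit. For each $j$, flip one of these positions, say the one at distance $i_j$ from the outer end, and put $T_j=b^{i_j}$.

Then $\low_j$ changes by $\sum_{j'}\pm T_{j'}^{\ell_j}$. The sum is over the forms with the same direction as $x_j$, and the sign depends only on $j'$. Forms with the same direction have distinct $\ell_j$. So the Jacobian of this polynomial map in $T_1,\ldots,T_r$ is a nonzero multiple of a product of generalized Vandermonde determinants, and is not identically zero.

Hence a nonzero polynomial of degree less than $k$, composed with this map, is a nonzero polynomial of degree at most $k\ell$ in each $T_j$. It cannot vanish on our grid of side $k\ell+1$. This proves the claim about the rank. For $\high$, use the high ends and $T_j=b^{-1-i_j}$.

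In both cases the entries have moderate size and common denominator $b^{k\ell g_*}$, whatever the depth. Cramer's rule gives the remaining claims.
\end{proof}

For given $w$, let $Q_g(A)$ be the set of integer vectors $v$ such that, for all $I$,
$$b^{g\mu(I)}\mid v_I\qquad\text{and}\qquad|v_I|\leq A\,b^{w\omega(I)-g\mu(I)}.$$

\begin{lemma}\label{broad}
Let $0<\varepsilon\leq1$ with $1/\varepsilon$ polynomial. There are polynomial $K$ and $g_0\geq g_*$ with the following property. Let $w\geq2g_0$ and $M=\lfloor w/2\rfloor$, and let $o\in\Zee^r$ with $0\leq o_j<B_j^w$. Let $\sigma_1,\ldots,\sigma_\tau$ be the neighbors of a frame of depth $g_0$. For $1\leq c\leq2K$, let $z_{t,c}$ be independent uniform words of length $w$ with frame $\sigma_t$, and put
$$V=\sum_{t,c}(-1)^c\gamma(x(z_{t,c})-o).$$
Then, for every $v$,
$$\Pr(V\in v+Q_M(1))\lesssim b^{\varepsilon w}\prod_Ib^{-2M\mu(I)}.$$
\end{lemma}

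\begin{proof}
Take $K$ from Lemma~\ref{linear}, with $\varepsilon/(4\tau)$ in place of $\varepsilon$. Put $g_0=\ell h$, where $h\geq g_*$ is chosen below. Until then, all implied constants are independent of $h$.

Let $V^g$ be the value of $V$ when all bits outside the frames of depth $g$ are set to zero. This changes each $x_j$ by a multiple of $B_j^g$ that is smaller than $B_j^{w-g}$. So, with $A=1+2kK\tau$, the event $V\in v+Q_M(1)$ implies $V^g\in v+Q_g(A)$ for every $g\leq M$.

We reveal the words from both ends, $h$ bits at a time. Let $g_0\leq g\leq M-h$. We claim that, conditionally on all frames of depth $g$,
\begin{equation}\label{step}
\Pr\big(V^{g+h}\in v+Q_{g+h}(A)\big)\lesssim b^{\varepsilon h/2}\prod_Ib^{-2h\mu(I)}.
\end{equation}
Given this, choose a polynomial $h$ such that the implied constant is at most $b^{\varepsilon h/2}$. Multiplying \eqref{step} over $g=g_0,g_0+h,\ldots$ then proves the lemma.

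When the two new blocks of a word are revealed, $x_j$ increases by $B_j^gu+B_j^{w-g-h}u'$. Here $u$ and $u'$ are the values of $x_j$ on the new blocks at the low and high ends. Let $y_{t,j}$ and $y'_{t,j}$ be the alternating sums, over $c$, of these values $u$ and $u'$. Put
$$p_t=\low(\sigma_t)-o,\qquad p'_t=\high(\sigma_t)-(o_jB_j^{-w})_j,$$
and, for $0\leq|J|<k$,
$$Y_{j,J}=\sum_tp_t^J\,y_{t,j},\qquad Y'_{j,J}=B_j^{-h}\sum_t(p_t')^J\,y'_{t,j}.$$
Write $\mu=\mu(I)$ and $\Delta_I=V_I^{g+h}-V_I^g$, and let $\mathbf e_j$ be the $j$'th unit vector. Taylor's formula gives
\begin{align}
b^{-g\mu}\Delta_I&\equiv\sum_jI_jY_{j,I-\mathbf e_j}\pmod{b^{h\mu}},\label{adic}\\
\Big|b^{g\mu-w\omega(I)}\Delta_I&-\sum_jI_jY'_{j,I-\mathbf e_j}\Big|\lesssim b^{-h\mu},\label{real}
\end{align}
where both sums are over the $j$ with $I_j>0$ and $\ell_j=\mu$.

To check \eqref{adic}, note that the terms of higher order, and the linear terms with $\ell_j>\mu$, are divisible by $b^{g(\mu+1)}$, and $g\geq h\mu$. The terms with $u'$ drop out because $w-g-h\geq g+h$. The point of expansion is congruent to $p_t$ modulo $b^{g_0}$, and $g_0\geq h\mu$. For \eqref{real}, divide each $x_j-o_j$ by $B_j^w$. The increment becomes $B_j^{-g}(B_j^{-h}u'+O(B_j^{-h}))$, and the point of expansion is within $b^{-g_0}$ of $p'_t$. The same terms are then negligible in size.

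Thus the event in \eqref{step} confines each sum in \eqref{adic} to one residue class modulo $b^{h\mu}$, and each sum in \eqref{real} to an interval of length $\lesssim b^{-h\mu}$.

Apply Lemma~\ref{linear} for each $t$ at each end. At the cost of a factor $\lesssim b^{\varepsilon h/2}$, we may assume that all the $y_{t,j}$ and $y'_{t,j}$ are independent and uniform on the integers of $[-KB_j^h,KB_j^h)$.

By the binomial theorem, the matrix $(p_t^J)$ is the matrix of Lemma~\ref{rank} multiplied on the left by a unimodular integer matrix. So for each $j$, the vector $(Y_{j,J})_J$ modulo $B_j^h$ is uniform on a subgroup of index $\lesssim1$.

Likewise, $((p'_t)^J)$ is the matrix for $\high$ multiplied by a matrix that has moderate norm and moderate inverse. Fix the $y'_{t,j}$ outside the columns of the invertible submatrix. A cube of side $B_j^{-h}$ then contains $(Y'_{j,J})_J$ for $\lesssim1$ choices of the remaining $y'_{t,j}$. So each such cube has probability $\lesssim\prod_JB_j^{-h}$. Also $|Y'_{j,J}|\lesssim1$.

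Finally, the index $(j,J)$ occurs only in the conditions with $I=J+\mathbf e_j$. Select one index in each condition, and fix the residues and the intervals of length $B_j^{-h}$ for all other indices. Each selected index then has at most $k$ possible residues and $\lesssim1$ possible intervals. So the congruences have probability $\lesssim\prod_Ib^{-h\mu(I)}$, and so, independently, do the inequalities. This proves \eqref{step}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{mvt}]
Let $f(\zeta)=\Ex\,e(\zeta\cdot\gamma(x(z)))$, with $z$ uniform in $\{0,1\}^w$. Let $f_\sigma$ be the same average over the words with frame $\sigma$. Put $J_s(w)=\int|f|^{2s}$, integrated over the unit cube. The probability to be estimated is at most $J_s(w)$, which decreases with $s$.

A word with a given frame $\sigma$ of depth $g$ has $x_j(z)=o_j+B_j^gx_j(\tilde z)$, where $\tilde z$ is its middle part and $o$ depends only on $\sigma$ and $w$. The system $\sum_c(-1)^c\gamma(x(z_c))=0$ is invariant under translating and rescaling the coordinates of $x$. Hence
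\begin{equation}\label{inv}
\int|f_\sigma|^{2s}=J_s(w-2g).
\end{equation}

Take $K$ and $g_0$ from Lemma~\ref{broad} with $\varepsilon=1/(200k\ell)$. Let $s$ be polynomial, let $s'=s+K\tau$, and let $w\geq2g_0$. For given $\zeta$, call a frame of depth $g_0$ {\it light} if $|f_\sigma(\zeta)|<|f(\zeta)|/2$. There are two cases.

\medskip
\noindent(a) Every frame has a light neighbor. Then a proportion at least $1/\tau$ of the frames are light. Since $\Ex_\sigma|f_\sigma|\geq|f|$, the variance of $|f_\sigma|$ is at least $|f|^2/(4\tau)$. So $\Ex_\sigma|f_\sigma|^2\geq(1+\frac1{4\tau})|f|^2$. By convexity and \eqref{inv}, these $\zeta$ contribute at most $(1+\frac1{4\tau})^{-s'}J_{s'}(w-2g_0)$ to $J_{s'}(w)$.

\medskip
\noindent(b) Some frame has no light neighbor. If its neighbors are $\sigma_1,\ldots,\sigma_\tau$, then
$$|f|^{2s'}\leq4^{K\tau}\prod_t|f_{\sigma_t}|^{2K}\cdot\Ex_\rho|f_\rho|^{2s},$$
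where $\rho$ runs over the frames of depth $m=\lfloor w/(2k\ell)\rfloor$. Fix $\rho$, and translate all variables by its vector $o$. By orthogonality,
$$\int\prod_t|f_{\sigma_t}|^{2K}|f_\rho|^{2s}\leq\Pr(V\in\mathcal B)\,J_s(w-2m).$$
Here $V$ is as in Lemma~\ref{broad}, and $\mathcal B$ is the set of $v$ with $b^{m\omega(I)}\mid v_I$ and $|v_I|\leq s\,b^{(w-m)\omega(I)}$ for all $I$.

We have $m\omega(I)\leq M$. Splitting each coordinate into residue classes and intervals covers $\mathcal B$ by $\lesssim\prod_Ib^{2(M\mu(I)-m\omega(I))}$ translates of $Q_M(1)$. Therefore $\Pr(V\in\mathcal B)\lesssim b^{\varepsilon w-2m\Omega}$. Summing over the $4^{g_0}$ frames costs a moderate factor.

\medskip
Put $\Phi_s(w)=b^{\Omega w}J_s(w)$. If $s$ exceeds a suitable polynomial bound, the two cases give
$$\Phi_{s'}(w)\leq\tfrac12\Phi_{s'}(w-2g_0)+Hb^{\varepsilon w}\Phi_s(w-2m),$$
with $H$ moderate. Also $\Phi_{s'}(w)\lesssim1$ for $w<2g_0$. By induction on $w$, a bound $\Phi_s(w)\lesssim b^{\eta w}$ with $0\leq\eta\leq\Omega$ implies $\Phi_{s'}(w)\lesssim b^{\eta'w}$, where
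$$\eta'=\Big(1-\frac1{k\ell}\Big)\eta+\varepsilon.$$
Start from the trivial value $\eta=\Omega$. After polynomially many steps we have $\eta\leq1/100$, with $s$ still polynomial and the constant still moderate.
\end{proof}

\subsection{Sliding a window along the word}

\begin{proposition}\label{slide}
For a head or tail pattern there is a polynomial $\kappa$ with the following property. For each $n\geq r$ there is a random variable $Z_n$, always a sum of $O(1)$ numbers $P(F_n(z))$, such that $|\widehat Z_n(\theta)|\geq\delta>0$ implies
$$\|q\,\alpha\,c(n)^d\theta\|\leq(2/\delta)^\kappa B_1^{-dn}\quad\text{for some integer }1\leq q\leq(2/\delta)^\kappa.$$
\end{proposition}

\begin{proof}
Write $B=B_1$. Suppose first that $d=1$. Take $y_1$ uniform in $[0,B^{n-r})$, and take $v$ from Lemma~\ref{sep} for $y=(y_1,0,\ldots,0)$. The vector $(K_0+v_i)_i$ is a sum of $2K_0$ binary words. The corresponding values of $P\circ F_n$ add up to a constant plus $\alpha c(n)Dy_1$. Summing a geometric series gives the result, with $q=D$.

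Now let $d\geq2$, and put $Z_n=P(F_n(z))$ with $z$ uniform. Take a polynomial $s$ that is large enough for Proposition~\ref{mvt} with $k=1$ and with $k=d$. Let $w=\lceil\kappa_0\log(2/\delta)\rceil$, where $\kappa_0$ is a sufficiently large polynomial quantity, and put $Y=B^w$. We may assume $n\geq2w$, since otherwise the conclusion is trivial.

Let $0\leq t\leq n-2w$. Let $z'$ and $z''$ be the blocks of length $w$ starting at positions $t$ and $t+w$. We can fix the other bits so that the average of $e(\theta Z_n)$ over $z',z''$ has modulus at least $\delta$. By \eqref{value},
$$F_n(z)=\text{constant}+\sum_ja_jx_j(z')+v,\qquad v=\sum_ja_j'x_j(z''),$$
where $a_1=c(n)B^t$ and $a'_1=c(n)B^{t+w}$. Expand $\theta Z_n=\phi_0(v)+\sum_{1\leq|I|\leq d}\phi_I(v)x(z')^I$. For $I_0=(d-1)\mathbf e_1$ we have
$$\phi_{I_0}(v)=\theta d\alpha a_1^{d-1}v+\text{constant}.$$

Let $U$ be an alternating sum of $2s$ independent copies of $\gamma(x(z'))$. Two applications of H\"older's inequality give
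$$\delta^{4s^2}\leq\Ex_U\Big|\Ex_{z''}\,e\Big(\sum_I\phi_I(v)U_I\Big)\Big|^{2s}.$$
By Proposition~\ref{mvt}, at the cost of a factor $\lesssim b^{w/100}$ we may take $U$ uniform in the box $|U_I|\leq sb^{w\omega(I)}$. Expand the power, and sum the geometric series in $U_{I_0}$, which has at least $Y$ terms. The resulting bound depends only on an alternating sum $(y_1,\ldots,y_r)$ of $2s$ copies of $x(z'')$.

By the case $k=1$ of the proposition, at the same cost we may take this sum uniform in its box. Fixing $y_2,\ldots,y_r$, we obtain, for some real $\psi$,
$$\delta^{4s^2}\lesssim b^{w/50}\;\Ex_{|y|\leq sY}\min\Big(1,\frac1{Y\|\vartheta_ty+\psi\|}\Big),\qquad\vartheta_t=\theta d\alpha\,c(n)^dB^{dt+w}.$$

By Dirichlet's theorem, $\vartheta_t=u_t/q_t+\beta_t$, with $\gcd(u_t,q_t)=1$, $q_t\leq Y^{1/2}$, and $|\beta_t|\leq q_t^{-1}Y^{-1/2}$. As $y$ runs over $q_t$ consecutive integers, each arc of length $1/q_t$ contains $O(1)$ of the points $\vartheta_ty+\psi$. The minima over such a block therefore sum to $O(1+q_t\log(2q_t)/Y)=O(1)$. So the average is $O(1/q_t)$, and $q_t\lesssim\delta^{-4s^2}b^{w/50}$. Our choice of $w$ now gives $q_t\leq Y^{1/10}$.

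Since $\vartheta_{t+1}=B^d\vartheta_t$, we have
$$\Big|\frac{B^du_t}{q_t}-\frac{u_{t+1}}{q_{t+1}}\Big|\leq(B^d+1)Y^{-1/2}<Y^{-1/5}\leq\frac1{q_tq_{t+1}}.$$
The two fractions are therefore equal, and $\beta_{t+1}=B^d\beta_t$. It follows that $|\beta_0|\leq B^{-d(n-2w)}$. Take $q=q_0dB^w$.
\end{proof}

\subsection{Combining the two patterns}

\begin{proposition}\label{weyl}
Suppose $S$ contains a head pattern and a tail pattern. There are a polynomial $s$ and a moderate $H$ with the following property. For all large $X$ there is a random variable $Z$, always a sum of at most $s$ numbers $P(x)$ with $x\in S$ and $x\leq X$, such that $|\widehat Z(\theta)|\geq\delta>0$ implies
$$\|q\alpha\theta\|\leq QX^{-d}\quad\text{for some integer }1\leq q\leq Q:=H\delta^{-1/4}.$$
\end{proposition}

\begin{proof}
It suffices to prove this with $Q=(2/\delta)^\kappa$ for a polynomial integer $\kappa$, and then to add $4\kappa$ independent copies of $Z$. Below, $Q_0\leq Q_1\leq Q_2$ are quantities of this form, with $Q_0$ the bound from Proposition~\ref{slide} for both patterns.

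The words of the head pattern have length $Ln+O(1)$. Choose $n$ with $b^{Ln}\asymp X$ such that their values, for lengths of $z$ up to $n$, are at most $X$. For the tail pattern put $R=d\deg p_1$. Choose $m\leq n$ with $m\asymp n$ such that its values, for lengths up to $m+R$, are at most $X$. Finally choose
$$\lfloor m/L\rfloor=n_0\leq n_1\leq\cdots\leq n_u=n,\qquad Ln_{i-1}\geq(L-\tfrac12)n_i,\qquad u=O(1).$$
Let $Z$ be the sum of independent variables $Z_m,\ldots,Z_{m+R}$ for the tail pattern and $Z_{n_1},\ldots,Z_{n_u}$ for the head pattern. If $|\widehat Z(\theta)|\geq\delta$, then Proposition~\ref{slide} applies to each of them.

Consider the tail pattern first. Write $\rho(T)=\prod_{1\leq i\leq R}(T-b^i)=\sum_i\rho_iT^i$. Then
$$\sum_i\rho_i\,c(m+i)^d=p_1(0)^d\rho(1),$$
and this is a nonzero integer of moderate size, by \eqref{cn}. The $\rho_i$ are moderate too. Multiplying the $R+1$ denominators and taking this linear combination, we get
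$$\alpha\theta=a/q+\beta,\qquad1\leq q\leq Q_1,\qquad|\beta|\leq Q_1b^{-dm}.$$

Now let $c(\cdot)$ refer to the head pattern. By \eqref{cn}, there is $C_1=O(1)$ such that $|c(n_i)|b^{-(L-\ell_1)n_i}$ lies between $C_1^{-1}$ and $C_1$. Take $Q_2\geq C_1^dQ_1$. If $Q_2^5>b^{dn_0/2}$, then $X^d\leq Q_2^{O(1)}$ and the conclusion is trivial. Otherwise, we claim that
$$|\beta|\leq Q_2b^{-dLn_i}\qquad(0\leq i\leq u).$$
This holds for $i=0$. Assume it for $i-1$, and let $q'\leq Q_0$ be the denominator given by $Z_{n_i}$. Then
$$|qq'c(n_i)^d\beta|\leq Q_2^4\,b^{-dn_i/2}\leq\tfrac12.$$
So the left side equals $\|qq'c(n_i)^d\alpha\theta\|$, which is at most $qQ_0b^{-d\ell_1n_i}$. Dividing by $qq'|c(n_i)|^d$ proves the claim for $i$. The case $i=u$ gives the proposition.
\end{proof}

\section{The complete proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The implications (c) $\Rightarrow$ (a) $\Rightarrow$ (b) are trivial, and (d) is decidable by Theorem~\ref{dich}. Write $E=\gcd(P(S))$.

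\medskip
\noindent(b) $\Rightarrow$ (d): Let $h=G(P(S))$. Suppose every tail is ultimately periodic. Then the closure of $S$ in the $b$-adic integers $\Zee_b$ is countable and compact. So the sums of at most $h$ elements of $P(S)$ lie in a countable compact set. But the large multiples of $E$ are dense in the uncountable set $E\Zee_b$, a contradiction.

Suppose instead that every head is ultimately periodic. If $x_n\in S$ and $x_n/b^n$ is bounded, then each limit point of $x_n/b^n$ is either $0$ or a power of $b$ times a number whose expansion is a head. So it is rational. Now take an irrational $t>0$, and write $E\lfloor tb^{dn}\rfloor$ as a sum of at most $h$ elements of $P(S)$. The summands are nonnegative, so their arguments are at most a constant times $b^n$. Dividing by $b^{dn}$ and passing to a subsequence shows that $Et$ is rational, a contradiction.

\medskip
\noindent(d) $\Rightarrow$ (c) and \eqref{lg}: By Theorem~\ref{dich}, Proposition~\ref{weyl} applies. Let $N$ be a large multiple of $E$, and define $X$ by $N=4s\alpha X^d$. Then $0\leq Z\leq N/2$. In any interval of length $1$, the set where $|\widehat Z|\geq\delta$ has measure at most $2Q^2X^{-d}=2H^2\delta^{-1/2}X^{-d}$. Integrating over the level sets gives
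\begin{equation}\label{L1}
\int|\widehat Z|\leq\frac{16s\alpha H^2}N,\qquad\int_{|\widehat Z|<\delta}|\widehat Z|\leq\frac{16s\alpha H^2\delta^{1/2}}N.
\end{equation}

Some $N_0$ has $\Pr(Z=N_0)\geq1/N$. Fix $\delta$ so that the second bound in \eqref{L1} is at most $1/(4N)$, and put $q_0=\alpha\lfloor Q\rfloor!$. Let $j$ be a multiple of $q_0$ with $|j|\leq\varepsilon N$. If $|\widehat Z(\theta)|\geq\delta$, then $\|j\theta\|\leq4sQ\varepsilon$. Hence
$$|\Pr(Z=N_0+j)-\Pr(Z=N_0)|\leq\int|\widehat Z(\theta)|\,|e(j\theta)-1|\,d\theta<\frac1N,$$
provided $\varepsilon>0$ is small enough. Neither $q_0$ nor $\varepsilon$ depends on $N$. So every such $N_0+j$ is a sum of at most $s$ elements of $P(S)$.

Put $N'=N-N_0$, which is a multiple of $E$ in $[N/2,N]$. We have shown that $N-Y$ is a sum of at most $s$ elements of $P(S)$ whenever
\begin{equation}\label{target}
Y\equiv N'\pmod{q_0}\qquad\text{and}\qquad|Y-N'|\leq\varepsilon N'.
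\end{equation}
By the definition of $\Gl$, this proves \eqref{lg}.

For (c), note that the lengths of the words of a pattern form an arithmetic progression. So consecutive positive elements of $S$ have ratio $O(1)$. The greedy algorithm therefore approximates $N'$ to within $\varepsilon N'/2$ by a number of elements of $P(S)$ that is bounded independently of $N$. Adding at most $q_0$ elements from a fixed finite subset of $P(S)$ with gcd $E$ corrects the residue class. This solves \eqref{target} with boundedly many summands.

\medskip
\noindent Proof of \eqref{expo}: Now $P(x)=x^d$, so $\alpha=1$ and $E\leq O(1)^d$. Let $x_0$ be the least positive element of $S$. While the remainder is at least $x_0^d$, each step of the greedy algorithm removes a proportion at least $O(1)^{-d}$ of it. Let $M$ be a moderate integer, chosen below. We introduce two more random variables, independent of $Z$ and of each other.

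Let $V_0$ be uniform on the multiples of $E$ in $[0,N]$. For large $N$, the greedy algorithm gives a sum $V$ of at most $O(1)^d\log(2M)$ elements of $P(S)$ with $0\leq V_0-V\leq N/M$.

Next, fix a finite set $S_0\subseteq S$ with the same gcd as $S$, and put $A=(\max S_0)^{2d}$. By Schur's bound for the Frobenius number, every multiple of $E$ that is at least $A$ is a sum of elements of $P(S_0)$. Let $U$ be uniform on $\{A+Ej:0\leq j<M\}$. Reduce $Ej$ greedily to a remainder below $x_0^d$, and absorb this remainder into $A$. We see that $U$ is also a sum of at most $O(1)^d\log(2M)$ elements of $P(S)$.

For large $N$ we have $Z+U\leq N$, and so
$$\Pr(Z+U+V_0=N)=\frac1{N/E+1}\geq\frac1{2N}.$$
Replacing $V_0$ by $V$ changes this probability by at most
\begin{equation}\label{err}
E\int_{|\theta|\leq1/(2E)}|\widehat Z|\,|\widehat U|\,|\widehat V-\widehat V_0|.
\end{equation}
Suppose $|\widehat Z(\theta)|\geq\delta$, with $\delta$ fixed and $N$ large. Then either $|\theta|\leq QX^{-d}$ or $|\theta|\geq1/(2Q)$. In the first case $|\widehat V-\widehat V_0|\leq8\pi sQ/M$. In the second case $|\widehat U|\leq Q/M$.

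By \eqref{L1}, the quantity \eqref{err} is therefore $\lesssim(\delta^{1/2}+Q/M)/N$. Choose first $1/\delta$ and then $M$, both moderate, so that it is less than $1/(2N)$. Then $Z+U+V=N$ with positive probability. The number of summands is at most $s+O(1)^d\log(2M)\leq C^d$.
\end{proof}

\section{Final remarks}
\label{final}

The grammar was used only to find the patterns. Thus finiteness, \eqref{lg}, and \eqref{expo} hold for every set containing a head pattern and a tail pattern. Some hypothesis beyond (d) is needed, however. The numbers whose length is a power of $2$ satisfy (d), but their gaps force $G=\infty$.

An automatic set whose counting function exceeds every power of the logarithm contains a pattern $y_0h(z)y_1$ of both kinds \cite{BHS}. So Waring's theorem holds, for every admissible polynomial, on every such set. For Green's sets in a fixed base, \eqref{expo} lowers the bound from $\exp(O(d^2))$ to $\exp(O(d))$.

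The sets of Kane, Sanna, and Shallit show that our bounds have the right shape.

\begin{corollary}
Let $b,k\geq2$, and let $A_d=\{x^d:x\in\mathcal S_k^b\}$. There is $C=C(b,k)$ such that, for all $d\geq1$,
$$b^{(k-1)d}+(k-1)d\leq G(A_d)\leq b^{(k-1)d}+(2d)^C.$$
Moreover $\Gl(A_d)\leq b^{(k-1)d}+8d$, so $G(A_d)-\Gl(A_d)\geq d$ when $k\geq10$.
\end{corollary}

\begin{proof}
Put $T=b^{(k-1)d}$ and $c_n=(b^{kn}-1)/(b^n-1)$. The elements of $\mathcal S_k^b$ with block length $n$ are the numbers $ac_n$ with $b^{n-1}\leq a<b^n$. The gcd of $\mathcal S_k^b$ is $E_k=\gcd(c_1,k)$ \cite[Theorem 1]{KSS}.

Given a large $N$, choose $n$ with $t=Nb^{-knd}\in[b^{-d},T]$. Then $t$ is a sum of $\lceil t\rceil\leq T$ equal numbers in $[b^{-d},1]$. So at most $T$ elements of $A_d$ approximate $N$ to within $o(N)$.

To correct the residue modulo $q$, fix a multiple $m$ of $k$ that is large in terms of $q$. The gcd of $c_m$ and $c_{m+1}$ divides $b^k-1$, and modulo $b^k-1$ these numbers are $k$ and $c_1$. Hence their gcd is $E_k$. Every residue modulo $q$ is a sum of $4d$ $d$'th powers \cite[Ch.~2]{V}. So $4d$ summands of each of the block lengths $m$ and $m+1$ suffice. This bounds $\Gl(A_d)$, and \eqref{lg} gives the upper bound for $G(A_d)$.

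For the lower bound, let $T-\frac12<Nb^{-knd}<T$, and suppose $N$ is a sum of fewer than $T+(k-1)d$ elements of $A_d$. No summand has block length greater than $n$. At least $T$ have block length $n$, since $(k-1)d\,b^{-kd}\leq\frac12$. Their sum is a multiple of $c_n^d$, so it has $O_d(b^{nd})$ possible values. The other summands have at most $b^{n((k-1)d-1)}$ possible sums. Thus only $O_d(b^{n(kd-1)})$ integers in the range are represented, which is too few for large $n$.
\end{proof}

We have not tried to optimize the exponent in \eqref{lg}. For ordinary $d$'th powers, Chow and Dietmann \cite{CD} have shown that $O(d)$ summands suffice, and it is natural to ask whether $G-\Gl=O(d)$ for the $d$'th powers of every set satisfying (d). Our method does not give the exact value of $G$, and it does not address the two conjectures at the end of \cite{KSS}.

\end{document}
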